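\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
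\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Property (T) and ultraproducts of amalgams]{Property (T) and ultraproducts of amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Bass--Serre rigidity theorem of Ioana, Peterson and Popa to tracial ultraproducts, where the deformation on which it rests is no longer continuous. We first show that a property (T) subfactor of an ultraproduct of amalgamated free products is asymptotically amenable relative to the vertex algebras, with no assumption on the amalgamated subalgebras. We then allow the construction to be iterated along countable ordinals that vary with the coordinate. Call an algebra constructible if it arises from Connes embeddable algebras through amalgamated free products, HNN extensions, relatively amenable extensions, increasing unions, amplifications and subalgebras. By recent work of Alekseev, Liu and Thom, such an algebra need not be Connes embeddable. We prove that every property (T) subfactor of an ultraproduct of constructible algebras is nevertheless Connes embeddable. Thus Connes' embedding problem still has a negative answer when matrix algebras are replaced by all constructible algebras. We also show that an amalgamated free product of two $\mathrm{II}_1$ factors can be locally universal only if one of them becomes locally universal after tensoring with the hyperfinite factor.
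\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the problem of proving \textbf{Bass--Serre rigidity in ultraproducts}. To describe it, let $M=M_1*_BM_2$ be an amalgamated free product of tracial von Neumann algebras. Ioana, Peterson and Popa \cite{IPP} proved that a corner of any property (T) subfactor of $M$ can be conjugated into $M_1$ or $M_2$. This is the operator algebraic counterpart of the fact that a Kazhdan group acting on a tree has a fixed point. Their proof moves $M$ inside a larger algebra by a one-parameter group of automorphisms, and uses property (T) to see that the subfactor moves uniformly. Now suppose that the subfactor only lies in an ultrapower $M^\cU$. The automorphisms still act on ultrapowers, but they no longer converge to the identity, so the argument cannot begin. The difficulty is a real one: $L(\mathbb F_2)$ has no $\mathrm{II}_1$ subfactor with property (T), whereas $L(\mathbb F_2)^\cU$ contains $L(\mathrm{SL}_3(\Z))$.

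One reason to care about this problem comes from Connes' embedding problem \cite{Connes}, which asked whether every separable tracial von Neumann algebra is \textbf{Connes embeddable}, that is, embeds into an ultrapower of the hyperfinite $\mathrm{II}_1$ factor $\cR$. The first counterexamples came from quantum complexity theory \cite{JNVWY}. Amalgamation over an amenable subalgebra preserves embeddability \cite{BDJ}, but general amalgamation does not. Indeed, completing a conditional construction of Thom \cite{Thom}, Alekseev, Liu and Thom \cite{ALT} recently found residually finite groups $H<G$ for which $L(G)*_{L(H)}L(G)$ is not Connes embeddable. It is therefore conceivable that amalgamation accounts for the entire failure of the embedding problem. In other words, \emph{does every separable $\mathrm{II}_1$ factor embed into an ultraproduct of iterated amalgamated free products of Connes embeddable algebras?} We have not seen this question recorded in print, and the existing obstructions do not seem to reach it. The argument of \cite{ALT} uses finite dimensionality. The results of Lin \cite{Lin} and of Arulseelan and Manzoor \cite{AM} show that a single computably presented algebra cannot approximate all $\mathrm{II}_1$ factors, but amalgams over arbitrary subalgebras need not be computable.

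The closest earlier work on rigidity in this setting is that of Peterson \cite{Peterson}, who developed a framework for deformation/rigidity arguments in ultraproducts and obtained a Bass--Serre type theorem up to elementary equivalence. He also conjectured that property (T) subalgebras of ultrapowers of Haagerup factors lie in ultraproducts of finite-dimensional subalgebras \cite[Problem 12]{KE}. Relative commutants in ultrapowers of amalgamated free products were studied by Houdayer and Ioana \cite{HI}.

Our first result applies to every embedding of every property (T) factor.

\begin{thm*}[Theorems \ref{thm relative} and \ref{thm conjugacy}]
Let $M_n=M_{1,n}*_{B_n}M_{2,n}$, and let $Q\subseteq\prod_\cU M_n$ be a $\mathrm{II}_1$ factor with property (T).
\begin{enumerate}
\item There are asymptotically tracial, asymptotically $Q$-central vectors in
$L^2\langle M_n,e_{M_{1,n}}\rangle\oplus L^2\langle M_n,e_{M_{2,n}}\rangle$.
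\item Suppose that the $M_{i,n}$ are $\mathrm{II}_1$ factors, that the $B_n$ are Connes embeddable, and that $Q$ is not. Then there are projections $p_1,p_2$ commuting with $Q$, with $p_1+p_2=1$, such that $Qp_i$ can be conjugated into $\prod_\cU M_{i,n}$ for $i=1,2$.
\end{enumerate}
\end{thm*}

It follows that amalgamated free products satisfying a mild nondegeneracy condition have no existential extension with property (T) (Corollary \ref{cor existential}).

For the question raised above, a theorem about a single amalgamation is not enough, since the number of amalgamations can tend to infinity with $n$. We treat the following much larger class. A separable tracial von Neumann algebra is \textbf{constructible} if it belongs to the smallest class that contains the Connes embeddable algebras and is closed under amalgamated free products, HNN extensions, relatively amenable extensions, increasing unions, amplifications and subalgebras (Definition \ref{def constructible}).

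\begin{thm*}[Theorem \ref{thm main}]
A $\mathrm{II}_1$ factor with property (T) that embeds into an ultraproduct of constructible algebras is Connes embeddable.
\end{thm*}

This answers the question negatively, and the answer is witnessed by a single inequality.

\begin{thm*}[Theorem \ref{thm inequality}]
There is a self-adjoint $*$-polynomial $f$ such that $\tau(f(u))\geq0$ for all tuples $u$ of unitaries in all constructible algebras, while $\tau(f(y))<0$ for some tuple $y$ of unitaries in a $\mathrm{II}_1$ factor.
\end{thm*}

In particular, no group built from hyperlinear groups by amalgams, HNN extensions, extensions with amenable quotient, increasing unions and subgroups has an existentially closed group factor. This settles the first question in \cite[Problem 14]{KE} for that class of groups; we do not settle it for all groups.

The argument works just as well with other starting algebras. Recall that $M$ is \textbf{locally universal} if every separable tracial von Neumann algebra embeds into $M^\cU$.

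\begin{thm*}[Theorem \ref{thm universal}]
Let $M_1,M_2$ be separable $\mathrm{II}_1$ factors with a common subalgebra $B$. If $M_1*_BM_2$ is locally universal, then so is $M_1\ot\cR$ or $M_2\ot\cR$.
\end{thm*}

We briefly describe the proof. In each coordinate, the deformation of \cite{IPP} almost fixes a lift of the generators of $Q$ for a very short time. Popa's doubling argument \cite{Popa,IPP} passes from time $s$ to time $2s$, and property (T) repairs the errors that this creates. Each repair may lose a little of the vector, however, and there is no bound on the number of doublings. Our descent theorem (Theorem \ref{thm descent}) shows that these losses do not accumulate. Instead of following one vector, we cover the trace greedily by almost central vectors, using first those that are closest to the desired conclusion. We then perform a single doubling and a single repair on all of them at once. Greedy selections of this kind go back to Kun \cite{Kun} and were carried out for matrices in \cite{ALT}, where pieces are chosen by minimal rank. Here the rank is replaced by an ordinal, and the selection is governed by a concave functional.

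We take for granted the basic theory of tracial von Neumann algebras and their bimodules, for which we refer to \cite{AP}. Section \ref{sec prelim} collects what we need about ultraproducts, bimodules, property (T) and amalgamated free products. Section \ref{sec descent} contains the descent theorem, Section \ref{sec BS} applies it to amalgams, and Section \ref{sec CEP} draws the consequences for the embedding problem. The proof of a resolvent estimate, which is a variant of one in \cite{ALT}, is given in the appendix.

\section{Preliminaries}\label{sec prelim}

\subsection{Ultraproducts and laws}

Tracial von Neumann algebras carry a fixed faithful normal tracial state $\tau$, and embeddings preserve it. Apart from ultraproducts, algebras have separable predual and Hilbert spaces are separable. We fix a nonprincipal ultrafilter $\cU$ on $\N$ and write $\lim$ for limits along $\cU$. Unitaries in a tracial ultraproduct $\prod_\cU M_n$ will always be represented by sequences of unitaries. An inclusion $M\subseteq N$ is \textbf{existential} if the diagonal embedding of $M$ into $M^\cU$ extends to $N$.

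The \textbf{law} of a tuple $y=(y_1,\dots,y_d)$ is the functional $f\mapsto\tau(f(y))$ on $*$-polynomials. Tuples with the same law generate isomorphic tracial von Neumann algebras. We put $P^\infty:=P\ot B(\ell^2)$ and denote semifinite traces by $\Tr$. A \textbf{finite corner} of a semifinite algebra $\cN$ is an algebra $e\cN e$, where $e$ is a projection with $0<\Tr(e)<\infty$, equipped with the normalized trace.

\begin{defn}
A class $\fF$ of tracial von Neumann algebras is \textbf{stable} if, for every countable family $(P_i)$ in $\fF$, all finite corners of $(\bigoplus_iP_i^\infty)\ot L^\infty(0,\infty)$ belong to $\fF$.
\end{defn}

If $K$ is a $\mathrm{II}_1$ factor, then the algebras that embed into $K\ot\cR$ form a stable class. Indeed, the semifinite algebra in the definition embeds into $(K\ot\cR)^\infty$ in a trace-preserving way, and every finite corner of the latter is isomorphic to $K\ot\cR$. For the same reason, the Connes embeddable algebras form a stable class.

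\subsection{Bimodules}\label{subsec bimodules}

All bimodules are normal Hilbert bimodules. The \textbf{marginals} of a vector $\xi$ in an $M$-bimodule are the elements $\ell(\xi),r(\xi)\in L^1(M)_+$ given by
\[
\tau(\ell(\xi)x)=\langle x\xi,\xi\rangle,\qquad \tau(r(\xi)x)=\langle \xi x,\xi\rangle\qquad(x\in M).
\]
They are additive under direct sums. We have $\ell(a\xi)=a\ell(\xi)a^*$ for $a\in M$, and
\begin{equation}\label{eq marginal}
\|\ell(\xi)-\ell(\eta)\|_1\leq(\|\xi\|+\|\eta\|)\|\xi-\eta\|,
\end{equation}
with the same estimate for $r$.

Given unitaries $y_1,\dots,y_d\in M$, the \textbf{defect} of $\xi$ is
\[
D(\xi):=\Big(\sum_{i=1}^d\|y_i\xi-\xi y_i\|^2\Big)^{1/2}.
\]
On every $M$-bimodule we also have the operator
\[
T:=1-\frac1{4d}\sum_{i=1}^d(1-\Ad y_i)^*(1-\Ad y_i).
\]
It satisfies $0\leq T\leq1$ and $D(\xi)^2=4d\langle(1-T)\xi,\xi\rangle$. Since $(1-x)x^{2m}\leq 1/(2m)$ on $[0,1]$, we obtain
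\begin{equation}\label{eq heat}
D(T^m\xi)^2\leq\frac{2d}{m}\|\xi\|^2\qquad(m\geq1).
\end{equation}
When $y$ lies in $\prod_\cU M_n$, we fix representing tuples $y^{(n)}$ and use them to define $D$ and $T$ on $M_n$-bimodules.

We say that $\cH$ is \textbf{weakly contained} in a class $\cC$ of $M$-bimodules if every coefficient $(x,z)\mapsto\langle x\xi z,\xi\rangle$ of $\cH$ is a pointwise limit of finite sums of such coefficients of members of $\cC$. Weak containment is preserved by relative tensor products.

\begin{lem}\label{lem weak}
Suppose that $\cH$ is weakly contained in $\cC$ and that $\xi\in\cH$. Then there are vectors $\xi_j$ in finite direct sums of members of $\cC$ such that $\|\ell(\xi_j)-\ell(\xi)\|_1\to0$ and $D(\xi_j)\to D(\xi)$.
\end{lem}

\begin{proof}
The pairs $(\ell(\eta),D(\eta)^2)$, with $\eta$ in such a direct sum, form a convex subset of $L^1(M)\oplus\mathbb R$. Its weak closure contains $(\ell(\xi),D(\xi)^2)$, and hence so does its norm closure.
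\end{proof}

Let $\cE$ be an $M$-$P$ bimodule. There is a normal $*$-homomorphism $\pi\colon M\to P^\infty$, not necessarily unital, such that $\cE\cong p(L^2(P)\otimes\ell^2)$ with $p=\pi(1)$. The commutant of the right action of $P$ on $\cE$ is $pP^\infty p$. We set
\[
\cH(\pi):=L^2(pP^\infty p)\cong\cE\otimes_P\overline{\cE},
\]
with $M$ acting through $\pi$ on both sides. If $P\subseteq M$ and $\cE=L^2(M)$, this is the bimodule $L^2\langle M,e_P\rangle$ of the basic construction. An $M$-bimodule is \textbf{induced from $P$} if it has the form $\cE\otimes_P\cF$ for some $M$-$P$ bimodule $\cE$ and some $P$-$M$ bimodule $\cF$.

We say that $M$ is \textbf{amenable relative to} a family $(P_i)$ of subalgebras if $L^2(M)$ is weakly contained in $\{L^2\langle M,e_{P_i}\rangle\}_i$. For a single subalgebra this is the usual notion; see \cite{OP}.

\subsection{Property (T)}

\begin{defn}
A tuple $y$ of unitaries in a tracial von Neumann algebra is a \textbf{Kazhdan tuple} if there is a constant $C_0$ such that every vector $\xi$ in every $W^*(y)$-bimodule is within distance $C_0D(\xi)$ of a vector with defect zero.
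\end{defn}

As $0\leq1-T^m\leq1$, and $1-T^m$ vanishes on vectors with defect zero, a Kazhdan tuple satisfies
\begin{equation}\label{eq kazhdan}
\|T^m\xi-\xi\|\leq C_0D(\xi)\qquad\text{for all }m\geq1.
\end{equation}

\begin{fact}\label{fact T}
\
\begin{enumerate}
\item Every $\mathrm{II}_1$ factor $Q$ with property (T) is generated by a Kazhdan tuple.
\item The image of a finite generating set of a Kazhdan group, under any homomorphism into the unitary group of a tracial von Neumann algebra, is a Kazhdan tuple.
\end{enumerate}
\end{fact}

For (1), \cite[Proposition 1]{CJ} provides a tuple $y$ in $Q$ such that every vector $\xi$ in a $Q$-bimodule is within $C_0D(\xi)$ of a $Q$-central vector. Applying this to the Jones projection of $W^*(y)\subseteq Q$ shows that $W^*(y)=Q$. For (2), see \cite[Section 1.1]{BHV}.

We will also use the following result of Chifan, Drimbe and Ioana \cite[Theorem A]{CDI}.

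\begin{fact}\label{fact CDI}
Every separable tracial von Neumann algebra embeds into a $\mathrm{II}_1$ factor with property (T).
\end{fact}

\subsection{Amalgamated free products}\label{subsec AFP}

The next fact follows from the description of $L^2$ of an amalgamated free product by reduced words.

\begin{fact}\label{fact words}
Let $N=N_1*_AN_2$. The $N_1$-$N_1$ bimodule $L^2(N)\ominus L^2(N_1)$ and the $N_1$-$N_2$ bimodule $L^2(N)$ both have the form $L^2(N_1)\otimes_A\cF$.
\end{fact}

We use a one-sided version of the deformation in \cite{IPP}. For $P=P_1*_BP_2$, put
\[
\tilde P:=P*_B(B\ot L^\infty[-1,1])=P_1*_B\big(P_2*_B(B\ot L^\infty[-1,1])\big),
\]
where $[-1,1]$ carries normalized Lebesgue measure. For real $s$, let $u_s\in L^\infty[-1,1]$ be the function $x\mapsto\exp(i\pi sx)$. Then $u:=u_1$ is a Haar unitary generating $L^\infty[-1,1]$. Let $\theta_s$ be the automorphism of $\tilde P$ that is the identity on $P_1$ and is $\Ad u_s$ on the second free factor. Let $\beta$ be the automorphism that is the identity on $P$ and sends $u_s$ to $u_{-s}$. All of these preserve the trace and fix $B$. We have
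\[
\theta_s\theta_{s'}=\theta_{s+s'},\qquad\beta^2=\mathrm{id},\qquad\beta\theta_s=\theta_{-s}\beta,
\]
and $\|\theta_s(x)-x\|_2\to0$ as $s\to0$ for each $x\in\tilde P$.

\begin{lem}\label{lem timeone}
Let $P$ act on $L^2(\tilde P)$ by $x\cdot\xi\cdot z=x\xi\theta_1(z)$. This bimodule is a direct sum of bimodules of the form $L^2(P)\otimes_{P_i}\cF$ with $i\in\{1,2\}$.
\end{lem}

\begin{proof}
The algebras $u^jPu^{-j}$, $j\in\Z$, are free over $B$. If $N$ is the algebra they generate, then $L^2(\tilde P)=\bigoplus_jL^2(N)u^j$. The $j$th summand is $L^2(N)$, with $P$ acting on the left as usual and acting on the right through $u^jP_1u^{-j}\vee u^{j+1}P_2u^{-j-1}$.

Put $A_0=P_1$, $A_{-1}=P_2$, and $A_j=B$ for all other $j$. Let $N_j$ be generated by $A_j$ and the algebras $u^kPu^{-k}$ with $k\neq0$. Then $N=P*_{A_j}N_j$, and $N_j$ contains the algebra acting on the right. By Fact \ref{fact words}, the $j$th summand has the form $L^2(P)\otimes_{A_j}\cF$. Finally, note that $L^2(P)\otimes_B\cF=L^2(P)\otimes_{P_1}(L^2(P_1)\otimes_B\cF)$.
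\end{proof}

\subsection{Some trace inequalities}

Let $(\cN,\Tr)$ be semifinite. We first recall the inequality of Araki and Yamagami \cite{AY}.

\begin{fact}\label{fact AY}
For $a,b\in L^2(\cN)$, we have $\||a|-|b|\|_2\leq\sqrt2\|a-b\|_2$.
\end{fact}

In this generality it follows by applying the inequality $\Tr(ab)\leq\Tr(|a||b|)$, valid for self-adjoint elements, to the off-diagonal self-adjoint $2\times2$ matrices built from $a$ and $b$. The next fact is Connes' trick \cite[Lemma 1.2.6]{Connes}.

\begin{fact}\label{fact Connes}
For $\eta\in L^2(\cN)_+$, define a projection $e\in\cN\ot L^\infty(0,\infty)$ by $e(s)=1_{(s,\infty)}(\eta^2)$. Then $\Tr(ex)=\Tr(\eta^2x)$ for $x\in\cN$, and
\[
\|vev^*-e\|_2^2\leq2\|\eta\|_2\|v\eta v^*-\eta\|_2
\]
for every unitary $v\in\cN$.
\end{fact}

For a tracial von Neumann algebra $M$ and $S\in L^1(M)_+$, set
\[
\Phi(S):=\tau(\log(1+S)).
\]

\begin{lem}\label{lem Phi}
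The function $\Phi$ is $1$-Lipschitz for $\|\cdot\|_1$, and $\Phi(S)\leq\tau(S)^{1/2}$. Moreover, for $S\in L^1(M)_+$ and $a\in M_+$,
\[
\Phi(S+a)-\Phi(S)\geq\tau\big((1+S+a)^{-1}a\big)\geq\frac{\tau((1+S)^{-1}a)}{1+\|a\|}.
\]
\end{lem}

\begin{proof}
The bound on $\Phi(S)$ follows from $\log(1+x)\leq\sqrt x$ and the Cauchy--Schwarz inequality. For bounded positive $S,S'$, we have
\[
\Phi(S')-\Phi(S)=\int_0^1\tau\big((1+S+x(S'-S))^{-1}(S'-S)\big)\,dx.
\]
Since inversion reverses the operator order, the remaining assertions follow for bounded elements. The general case follows by truncation.
\end{proof}

\section{A descent theorem for almost central vectors}\label{sec descent}

In this section every tracial von Neumann algebra $M$ comes with a $d$-tuple of unitaries, with respect to which defects are computed. We start with two ways of producing new vectors from old ones.

\begin{lem}\label{lem sym}
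Let $\cE$ be an $M$-$P$ bimodule with associated homomorphism $\pi\colon M\to P^\infty$. For every vector $\xi$ in an $M$-bimodule $\cE\otimes_P\cF$, there is a positive element $\hat\xi\in\cH(\pi)$ with
\[
\ell(\hat\xi)=r(\hat\xi)=\ell(\xi)\qquad\text{and}\qquad D(\hat\xi)\leq\sqrt2D(\xi).
\]
\end{lem}

\begin{proof}
The algebra $\cN=\pi(1)P^\infty\pi(1)$ acts normally on $\cE\otimes_P\cF$. This action extends the left action of $M$ and commutes with the right action. Let $\hat\xi\in L^2(\cN)_+$ be defined by $\Tr(\hat\xi^2x)=\langle x\xi,\xi\rangle$ for $x\in\cN$. Both marginals of $\hat\xi$ equal $\ell(\xi)$, and the element associated with $y_i\xi y_i^*$ is $\pi(y_i)\hat\xi\pi(y_i)^*$.

Now embed the left $\cN$-module $\cE\otimes_P\cF$ into the space of square-summable rows over $L^2(\cN)$. Then $\hat\xi=|\xi^*|$, so the map $\xi\mapsto\hat\xi$ is $\sqrt2$-Lipschitz by Fact \ref{fact AY}.
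\end{proof}

We call $\hat\xi$ the \textbf{symmetrization} of $\xi$. A vector in a direct sum of induced bimodules is symmetrized one summand at a time.

\begin{lem}\label{lem compose}
Let $\cH,\cL$ be $M$-bimodules, and suppose that $\xi\in\cH$ and $\sigma\in\cL$ satisfy $\ell(\sigma)\leq r(\xi)$. Then there is $\chi\in\cH\otimes_M\cL$ with
\[
\|\chi\|=\|\sigma\|,\qquad\ell(\chi)\leq\ell(\xi),\qquad D(\chi)\leq(1+\sqrt2)D(\xi)+D(\sigma).
\]
\end{lem}

\begin{proof}
Put $\mu=r(\xi)^{1/2}\in L^2(M)$. Lemma \ref{lem sym}, applied to the conjugate of $\cH$ with $P=M$ and $\cE=L^2(M)$, gives $D(\mu)\leq\sqrt2D(\xi)$.

There is a right $M$-modular partial isometry $V\colon L^2(M)\to\cH$ with $V(\mu x)=\xi x$, whose initial projection is left multiplication by the support of $\mu$. Since $\ell(\sigma)\leq\mu^2$, there is also a left $M$-modular contraction $W\colon L^2(M)\to\cL$ with $W(x\mu)=x\sigma$. Consider the contraction
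\[
\Theta:=V\otimes W\colon L^2(M)=L^2(M)\otimes_ML^2(M)\longrightarrow\cH\otimes_M\cL,
\]
and set $\chi:=\Theta(\mu)=(1\otimes W)\xi=(V\otimes1)\sigma$.

The support of $\mu$ fixes $\sigma$, so $\|\chi\|=\|\sigma\|$. The contraction $1\otimes W$ is left $M$-modular, so $\ell(\chi)\leq\ell(\xi)$. Finally, we have $(1\otimes W)(\xi y_i)=\Theta(\mu y_i)$ and $(V\otimes1)(y_i\sigma)=\Theta(y_i\mu)$. Therefore
\[
y_i\chi-\chi y_i=(1\otimes W)(y_i\xi-\xi y_i)+\Theta(\mu y_i-y_i\mu)+(V\otimes1)(y_i\sigma-\sigma y_i),
\]
which yields the bound on $D(\chi)$.
\end{proof}

Property (T) enters our arguments only through the next lemma. The point is that its constants do not depend on $m$.

\begin{lem}\label{lem smoothing}
Let $y$ be a Kazhdan tuple in $\prod_\cU M_n$ with constant $C_0$, and let $(\zeta_n)$ be a bounded sequence of vectors in $M_n$-bimodules $\cH_n$. Suppose that $\delta>0$ and that there is a bounded sequence $b_n\in(M_n)_+$ with
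\[
\lim\|\ell(\zeta_n)-b_n\|_1\leq\delta^2\qquad\text{and}\qquad\lim\|r(\zeta_n)-b_n\|_1\leq\delta^2.
\]
Then, for every $m\geq1$,
\[
\lim\|T^m\zeta_n-\zeta_n\|\leq C_0\lim D(\zeta_n)+(3+6\sqrt d\,C_0)\delta.
\]
\end{lem}

\begin{proof}
In the Hilbert space ultraproduct of the $\cH_n$, consider the vectors represented by sequences both of whose marginals are bounded in operator norm. They form a subspace that is invariant under left and right multiplication by bounded sequences. If $\ell(\xi_n)\leq c$, then $\|x\xi_n\|\leq\sqrt c\|x\|_2$, and similarly on the right. It follows that the closure $\cK$ of this subspace is a normal $\prod_\cU M_n$-bimodule.

For $c>0$, set $p_n=1_{[0,c]}(\ell(\zeta_n))$, $q_n=1_{[0,c]}(r(\zeta_n))$ and $\zeta_n'=p_n\zeta_nq_n$. Both marginals of $\zeta'_n$ are at most $c$, so $(\zeta_n')$ represents a vector of $\cK$. Since $\tau(1-p_n)\leq\|\zeta_n\|^2/c$, we have
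\[
\|(1-p_n)\zeta_n\|^2\leq\|\ell(\zeta_n)-b_n\|_1+\|b_n\|\|\zeta_n\|^2/c,
\]
and likewise for $\zeta_n(1-q_n)$. Thus $\lim\|\zeta_n-\zeta_n'\|\leq3\delta$ once $c$ is large. By \eqref{eq kazhdan} in $\cK$,
\[
\lim\|T^m\zeta'_n-\zeta'_n\|\leq C_0\lim D(\zeta_n')\leq C_0\big(\lim D(\zeta_n)+6\sqrt d\,\delta\big).
\]
The lemma follows because $\|T^m-1\|\leq1$.
\end{proof}

We also need to make a family of vectors essentially disjoint without increasing its total defect by much. An estimate of this kind for finite families of projections in matrix algebras is proved in \cite[Section 3]{ALT}. We prove the version below in Appendix \ref{appendix}.

\begin{prop}\label{prop resolvent}
Let $I$ be a countable linearly ordered set. Let $(\xi_i)_{i\in I}$ be vectors in $M$-bimodules with $\ell(\xi_i)\leq1$ and $\sum_i\|\xi_i\|^2<\infty$, and put
\[
\eta_i:=\Big(1+\sum_{j<i}\ell(\xi_j)\Big)^{-1}\xi_i.
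\]
Then $\sum_iD(\eta_i)^2\leq8\sum_iD(\xi_i)^2$.
\end{prop}

We now isolate what one step of a deformation argument provides. In the next definition, $\zeta$ should be thought of as the outcome of the step and $\omega$ as the obstruction to carrying it out.

\begin{defn}\label{def reduction}
Put $C:=8\sqrt d$. A \textbf{reduction} of a vector $\xi$ is a pair $(\zeta,\omega)$ of vectors in $M$-bimodules such that:
\begin{enumerate}
\item $\ell(\omega)=r(\omega)\leq\ell(\xi)$ and $D(\omega)\leq CD(\xi)$;
\item $\|\zeta\|\leq\|\xi\|$ and $D(\zeta)\leq C(D(\xi)+\|\omega\|)$;
\item both $\|\ell(\zeta)-\ell(\xi)\|_1$ and $\|r(\zeta)-\ell(\xi)\|_1$ are at most $C\|\omega\|\|\xi\|$.
\end{enumerate}
\end{defn}

For example, $(\hat\xi,0)$ is a reduction of $\xi$. By the Minkowski and Cauchy--Schwarz inequalities, a direct sum of reductions is a reduction of the direct sum.

Let $\lambda\geq1$ be a countable ordinal, and let $(\cC_k)_{k<\lambda}$ be an increasing family of nonempty classes of $M$-bimodules. A vector has \textbf{level $k$} if it lies in a countable direct sum of members of $\cC_k$. For $0<k\leq\lambda$, a vector is \textbf{below $k$} if it lies in a bimodule weakly contained in $\bigcup_{j<k}\cC_j$.

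\begin{defn}\label{def tower}
The family $(\cC_k)_{k<\lambda}$ is a \textbf{tower} for $M$ if:
\begin{enumerate}
\item $L^2(M)$ is weakly contained in $\bigcup_{k<\lambda}\cC_k$;
\item for $0<k<\lambda$, every vector in a member of $\cC_k$ has a reduction consisting of two vectors below $k$.
\end{enumerate}
\end{defn}

Condition (2) then holds for all vectors of level $k$.

\begin{thm}\label{thm descent}
Let $y$ be a Kazhdan tuple in $\prod_\cU M_n$, and suppose that each $M_n$ is equipped with a tower, whose length may depend on $n$. Then there are vectors $\eta_n$ of level $0$ such that
\[
\ell(\eta_n)\leq2,\qquad\lim\|\ell(\eta_n)-1\|_1=0,\qquad\lim D(\eta_n)=0.
\]
\end{thm}

\begin{proof}
Fix $t\in(0,1)$. We will find vectors $\eta_n$ of level $0$ with $\ell(\eta_n)\leq2$, $D(\eta_n)\leq3t$ and $\lim\|\ell(\eta_n)-1\|_1=O(t^{1/36})$. Throughout the proof, implied constants depend only on $d$ and $C_0$. This suffices, since we may then choose, for each $n$, a vector that minimizes $D(\eta)+\|\ell(\eta)-1\|_1$ to within $1/n$ among the vectors of level $0$ with $\ell(\eta)\leq2$.

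All constructions take place in a single coordinate, and we omit the index $n$. Choose numbers $\kappa_k>0$ for $k<\lambda$ with $\sum_k\kappa_k\leq t$.

\medskip
\emph{Step 1: the greedy choice.} For $S\in L^1(M)_+$ and a vector $\xi$, set
\[
J(S,\xi):=\Phi(S+\ell(\xi))-\Phi(S)-t\|\xi\|^2-t^{-3}D(\xi)^2.
\]
By Lemma \ref{lem Phi}, $J(S,\cdot)$ is bounded above, and $J$ is a continuous function of $S$, $\ell(\xi)$ and $D(\xi)$. Also $J(S,0)=0$, and vectors with bounded left marginal are dense in every bimodule. We can therefore choose recursively vectors $\xi_k$ of level $k$, with $\ell(\xi_k)$ bounded, such that
\[
J(S_k,\xi_k)\geq0\qquad\text{and}\qquad J(S_k,\xi_k)\geq J(S_k,\xi)-\kappa_k\quad\text{for all }\xi\text{ of level }k,
\]
where $S_k:=\sum_{j<k}\ell(\xi_j)$. To see that these sums converge in $L^1(M)$, note that the first inequality gives, by transfinite induction,
\[
t\,\tau(S_k)+t^{-3}\sum_{j<k}D(\xi_j)^2\leq\Phi(S_k)\leq\tau(S_k)^{1/2}.
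\]
Hence $\tau(S_k)\leq t^{-2}$ for all $k\leq\lambda$, and
\begin{equation}\label{eq energy}
\sum_{k<\lambda}D(\xi_k)^2\leq t^2.
\end{equation}

If $\sigma$ has level $k$, then
\[
J(S_{k+1},\sigma)=J(S_k,\xi_k\oplus\sigma)-J(S_k,\xi_k)\leq\kappa_k.
\]
Put $\kappa'_{k+1}=\kappa_k$, and put $\kappa'_k=0$ when $k$ is a limit ordinal. We claim that $J(S_k,\sigma)\leq\kappa_k'$ whenever $0<k\leq\lambda$ and $\sigma$ is below $k$. By Lemma \ref{lem weak}, it is enough to consider $\sigma$ of some level $j<k$. The successor case was just proved. If $k$ is a limit, then $J(S_{j'+1},\sigma)\leq\kappa_{j'}$ for $j\leq j'<k$, and we let $j'$ increase to $k$.

Set $R_k:=(1+S_k)^{-1}$. Combining the claim with Lemma \ref{lem Phi}, we obtain
\begin{equation}\label{eq optimal}
\tfrac13\tau(R_ka)\leq\|a-\ell(\sigma)\|_1+t\|\sigma\|^2+t^{-3}D(\sigma)^2+\kappa'_k
\end{equation}
whenever $0\leq a\leq2$ and $\sigma$ is below $k$. Taking $k=\lambda$, $a=1$ and $\sigma=1\in L^2(M)$ gives
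\begin{equation}\label{eq top}
\tau(R_\lambda)\leq6t.
\end{equation}
Note that $(R_k)$ is decreasing, starts at $R_0=1$, and is $\|\cdot\|_1$-continuous at limit ordinals. Thus sums of its increments telescope.

\medskip
\emph{Step 2: removing the overlaps.} Replace each $\xi_k$ by $N_k$ copies of $N_k^{-1/2}\xi_k$, where $N_k$ is so large that each copy has left marginal at most $t$. Order all of these copies lexicographically and apply Proposition \ref{prop resolvent}. Let $\nu_k$ be the direct sum of the $N_k$ resulting vectors that come from $\xi_k$, and put $b_k:=\ell(\nu_k)$. Then $\nu_k$ has level $k$, and \eqref{eq energy} gives
\begin{equation}\label{eq nu}
\sum_kD(\nu_k)^2\leq(3t)^2.
\end{equation}

Suppose that $R=(1+S)^{-1}$ and $0\leq a\leq t$, and put $x=R^{1/2}aR^{1/2}$. Then $0\leq x\leq t$ and
\[
R-(1+S+a)^{-1}=R^{1/2}x(1+x)^{-1}R^{1/2},\qquad RaR=R^{1/2}xR^{1/2}.
\]
Summing over the copies of $\xi_k$, we deduce that
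\begin{equation}\label{eq bk}
R_k-R_{k+1}\leq b_k\leq(1+t)(R_k-R_{k+1}).
\end{equation}
In particular, $\sum_kb_k\leq2$ and $\sum_k\|\nu_k\|^2\leq2$.

We next show that any elements $a_k$ with $0\leq a_k\leq b_k$ satisfy
\begin{equation}\label{eq free}
\sum_k\tau(a_k)\leq5\Big(\sum_k\tau(R_ka_k)\Big)^{1/3}.
\end{equation}
For $c>0$, we have $1\leq c^{-1}R_k+2c(c+R_k)^{-1}$. By \eqref{eq bk} and Lemma \ref{lem Phi},
\begin{align*}
\tau\big((c+R_k)^{-1}a_k\big)&\leq2\tau\big((c+R_k)^{-1}(R_k-R_{k+1})\big)\\
&\leq2\big(\Phi(R_k/c)-\Phi(R_{k+1}/c)\big).
\end{align*}
The sum of the right-hand sides is at most $2\log(1+1/c)\leq2c^{-1/2}$. Hence
\[
\sum_k\tau(a_k)\leq c^{-1}\sum_k\tau(R_ka_k)+4c^{1/2},
\]
and \eqref{eq free} follows by letting $c$ decrease to $(\sum_k\tau(R_ka_k))^{2/3}$.

\medskip
\emph{Step 3: the positive levels carry little mass.} From now on, sums run over $0<k<\lambda$. Fix an integer $m\geq4dt^{-4}$, independent of $n$.

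Suppose that $0\leq a_k\leq b_k$, that $\sigma_k$ is below $k$, and that $\sigma=\bigoplus_k\sigma_k$ satisfies $\|\sigma\|^2\leq2$. Apply \eqref{eq optimal} to $a_k$ and $T^m\sigma_k$, and sum over $k$. Using \eqref{eq marginal}, \eqref{eq heat} and the Cauchy--Schwarz inequality, we get
\[
\tfrac13\sum_k\tau(R_ka_k)\leq\sum_k\|a_k-\ell(\sigma_k)\|_1+3\|T^m\sigma-\sigma\|+4t.
\]
Together with \eqref{eq free}, this yields
\begin{equation}\label{eq key}
\sum_k\tau(a_k)\leq8\Big(\sum_k\|a_k-\ell(\sigma_k)\|_1+3\|T^m\sigma-\sigma\|+4t\Big)^{1/3}.
\end{equation}

For each $k>0$, choose a reduction $(\zeta_k,\omega_k)$ of $\nu_k$ consisting of vectors below $k$. Put $\zeta=\bigoplus_k\zeta_k$ and $\omega=\bigoplus_k\omega_k$.

Both marginals of $\omega$ equal $\sum_k\ell(\omega_k)\leq\sum_kb_k\leq2$, and $D(\omega)\leq3Ct$ by \eqref{eq nu}. Lemma \ref{lem smoothing}, which applies here with every $\delta>0$, gives $\lim\|T^m\omega-\omega\|=O(t)$. Now \eqref{eq key}, with $\sigma_k=\omega_k$ and $a_k=\ell(\omega_k)$, shows that
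\[
\lim\|\omega\|=O(t^{1/6}).
\]

By Definition \ref{def reduction} and the Cauchy--Schwarz inequality, the limits of
\[
D(\zeta),\qquad\sum_k\|\ell(\zeta_k)-b_k\|_1,\qquad\sum_k\|r(\zeta_k)-b_k\|_1
\]
are then all $O(t^{1/6})$. Since $\sum_kb_k\leq2$, Lemma \ref{lem smoothing} gives $\lim\|T^m\zeta-\zeta\|=O(t^{1/12})$. A second application of \eqref{eq key}, with $\sigma_k=\zeta_k$ and $a_k=b_k$, shows that
\[
\lim\sum_{k>0}\tau(b_k)=O(t^{1/36}).
\]

By \eqref{eq bk} and \eqref{eq top}, we have $\tau(R_1)\leq6t+\sum_{k>0}\tau(b_k)$. Also $1-R_1\leq b_0\leq1+t$ by \eqref{eq bk}, whence $\|b_0-1\|_1\leq2t+\tau(R_1)$. Thus the vectors $\nu_0$ have the properties announced at the start of the proof.
\end{proof}

We finish this section by recording how almost central vectors give rise to embeddings.

\begin{lem}\label{lem law}
Let $\fF$ be a stable class and let $y$ be a tuple of unitaries in $\prod_\cU M_n$. For each $n$, let $\eta_n$ be a vector in a countable direct sum of $M_n$-bimodules induced from members of $\fF$. Suppose that $\sup_n\|\ell(\eta_n)\|<\infty$ and $\lim D(\eta_n)=0$, and that one of the following holds:
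\begin{enumerate}
\item $\lim\|\ell(\eta_n)-1\|_1=0$;
\item $W^*(y)$ is a factor and $\lim\|\eta_n\|>0$.
\end{enumerate}
Then $W^*(y)$ embeds into an ultraproduct of members of $\fF$.
\end{lem}

\begin{proof}
After normalizing and symmetrizing, we may assume that $\eta_n$ is a positive unit vector in $L^2(\cN_n)$. Here $\cN_n$ is a corner of some $\bigoplus_iP_i^\infty$ with $P_i\in\fF$, and $M_n$ acts through a unital homomorphism $\pi_n\colon M_n\to\cN_n$.

Let $e_n$ be the projection associated with $\eta_n$ in Fact \ref{fact Connes}. It has trace $1$, and the corner $K_n$ that it defines belongs to $\fF$. Moreover, $\lim\|[e_n,\pi_n(y_i^{(n)})]\|_2=0$ for each $i$. Consequently, the contractions $e_n\pi_n(y^{(n)}_i)e_n$ define a tuple $z$ of unitaries in $\prod_\cU K_n$ such that, for all $*$-polynomials $f$,
\[
\tau(f(z))=\lim\Tr\big(e_n\pi_n(f(y^{(n)}))\big)=\lim\tau\big(\ell(\eta_n)f(y^{(n)})\big).
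\]
In case (1), the right-hand side is $\tau(f(y))$. In case (2), it is the value at $f(y)$ of a normal state on $W^*(y)$. This state is tracial because the left-hand side is, so it equals $\tau$. In both cases $z$ and $y$ have the same law.
\end{proof}

\section{Bass--Serre rigidity in ultraproducts}\label{sec BS}

\subsection{Doubling the time}

Let $P=P_1*_BP_2$, and keep the notation of Subsection \ref{subsec AFP}. We extend $\theta_s$ and $\beta$ to $\tilde P^\infty$ by letting them act trivially on $B(\ell^2)$. Let $\pi\colon M\to P^\infty$ be a normal $*$-homomorphism, let $\cE$ be the associated $M$-$P$ bimodule, and put $p=\pi(1)$. Define an $M$-bimodule by
\[
\cH_s(\pi):=pL^2(\tilde P^\infty)\theta_s(p),\qquad x\cdot\xi\cdot z:=\pi(x)\xi\theta_s(\pi(z)).
\]
Equivalently, $\cH_s(\pi)=\cE\otimes_PL^2(\tilde P)\otimes_P\overline\cE$, where the right action of $P$ on $L^2(\tilde P)$ is twisted by $\theta_s$.

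Item (3) below is a quantitative form of Popa's doubling argument \cite{Popa,IPP}. It makes no use of property (T).

\begin{prop}\label{prop doubling}
\
\begin{enumerate}
\item $\cH(\pi)$ is weakly contained in $\{\cH_{2^{-j}}(\pi):j\geq0\}$.
\item Every $\xi\in\cH_1(\pi)$ has a reduction $(\zeta,0)$, with $\zeta$ in a direct sum of bimodules $\cH(\pi')$ where $\pi'$ takes values in $P_1^\infty$ or in $P_2^\infty$.
\item Every $\xi\in\cH_s(\pi)$ has a reduction $(\zeta,\omega)$ with $\zeta\in\cH_{2s}(\pi)$ and $\omega\in\cH(\pi')$, where $\pi'$ takes values in $P_1^\infty$.
\end{enumerate}
If $M=P$ and $\cE=L^2(P)$, then the bimodules $\cH(\pi')$ in (2) and (3) can be chosen among $L^2\langle P,e_{P_1}\rangle$ and $L^2\langle P,e_{P_2}\rangle$.
\end{prop}

\begin{proof}
(1) For $\xi\in\cH(\pi)$, the coefficients of $\xi\theta_s(p)\in\cH_s(\pi)$ converge pointwise to those of $\xi$ as $s\to0$.

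(2) By Lemma \ref{lem timeone}, $\cH_1(\pi)$ is a direct sum of bimodules $\cE\otimes_{P_i}\cF$. Take $\zeta=\hat\xi$.

(3) Write $\theta=\theta_s$, and let $\xi=wb$ be the polar decomposition. We regard $b=|\xi|$ as a vector of $\theta(p)L^2(\tilde P^\infty)\theta(p)$, with $M$ acting through $\theta\circ\pi$ on both sides. Then $\ell(b)=r(\xi)$, and $D(b)\leq\sqrt2D(\xi)$ by Fact \ref{fact AY}. Let $\sigma$ be the projection of $b$ onto the sub-bimodule
\[
\cL:=\theta(p)\big(L^2(\tilde P^\infty)\ominus L^2(\theta(P^\infty))\big)\theta(p)\cong\cE\otimes_P\big(L^2(\tilde P)\ominus L^2(P)\big)\otimes_P\overline\cE.
\]
We have $\ell(\sigma)\leq r(\xi)$ and $D(\sigma)\leq\sqrt2D(\xi)$.

By Fact \ref{fact words}, $\cL$ has the form $\cE\otimes_B\cF$. Hence
\[
\cH_s(\pi)\otimes_M\cL=(\cH_s(\pi)\otimes_M\cE)\otimes_{P_1}(L^2(P_1)\otimes_B\cF)
\]
is induced from $P_1$. Let $\chi$ be the vector in this bimodule given by Lemma \ref{lem compose}, and put $\omega:=\hat\chi$. Then
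\[
\|\omega\|=\|\sigma\|,\qquad\ell(\omega)=r(\omega)\leq\ell(\xi),\qquad D(\omega)\leq(4+\sqrt2)D(\xi).
\]
This is the first condition of Definition \ref{def reduction}.

Consider the involution $\gamma:=\theta\beta\theta^{-1}=\theta^2\beta$. It fixes $\theta(P^\infty)$ pointwise and agrees with $\theta^2$ on $P^\infty$. In particular,
\[
\|\gamma(b)-b\|_2=\|\gamma(\sigma)-\sigma\|_2\leq2\|\omega\|.
\]
Define two vectors of $\cH_{2s}(\pi)$ by
\[
\zeta:=wb\gamma(w)^*=\xi\gamma(w)^*,\qquad\zeta':=w\gamma(b)\gamma(w)^*=w\gamma(\xi^*).
\]
They have norm at most $\|\xi\|$, and $\|\zeta-\zeta'\|\leq2\|\omega\|$.

To estimate the defect, fix $i$ and write $v=\pi(y_i)$. Since $\gamma(\theta(v))=\theta(v)$ and $\gamma(v)=\theta^2(v)$, we have
\begin{align*}
v\zeta-\zeta\theta^2(v)={}&\big(v\xi-\xi\theta(v)\big)\gamma(w)^*+w\big(b\theta(v)-\theta(v)b\big)\gamma(w)^*\\
&+w\theta(v)\big(b-\gamma(b)\big)\gamma(w)^*+w\gamma\big(\theta(v)\xi^*-\xi^*v\big)\\
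&+(\zeta'-\zeta)\theta^2(v).
\end{align*}
As $\|\theta(v)\xi^*-\xi^*v\|_2=\|v\xi-\xi\theta(v)\|_2$, it follows that
\[
D(\zeta)\leq(2+\sqrt2)D(\xi)+4\sqrt d\,\|\omega\|.
\]

We turn to the marginals. We have $\zeta\zeta^*=\xi\gamma(w^*w)\xi^*\leq\xi\xi^*$, so $\ell(\zeta)\leq\ell(\xi)$. Since $\gamma(w^*w)$ is the support of $\gamma(b)$,
\[
\|\ell(\xi)-\ell(\zeta)\|_1=\|b(1-\gamma(w^*w))\|_2^2\leq\|b-\gamma(b)\|_2^2\leq4\|\omega\|\|\xi\|.
\]
Furthermore, $\zeta'^*\zeta'=\gamma(\zeta\zeta^*)$, which means that $r(\zeta')=\ell(\zeta)$. By \eqref{eq marginal}, we have $\|r(\zeta)-r(\zeta')\|_1\leq4\|\omega\|\|\xi\|$, and hence $\|r(\zeta)-\ell(\xi)\|_1\leq8\|\omega\|\|\xi\|$. Thus $(\zeta,\omega)$ is a reduction of $\xi$.

Finally, suppose that $M=P$ and $\cE=L^2(P)$. The last assertion is clear for (2). For (3), recall that $\theta$ fixes $B$. By Fact \ref{fact words},
\[
\cH_s(\pi)\otimes_M\cL=L^2(\tilde P)\otimes_B\cF=L^2(P)\otimes_B\cF'=L^2(P)\otimes_{P_1}\cF''
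\]
for suitable $\cF'$ and $\cF''$. We use this last description when symmetrizing $\chi$.
\end{proof}

\subsection{A single amalgamation}

In this subsection, $M_n=M_{1,n}*_{B_n}M_{2,n}$ is an arbitrary sequence of amalgamated free products.

\begin{thm}\label{thm relative}
Let $y$ be a Kazhdan tuple in $\prod_\cU M_n$. There are positive vectors
\[
\eta_n\in L^2\langle M_n,e_{M_{1,n}}\rangle\oplus L^2\langle M_n,e_{M_{2,n}}\rangle
\]
with $\ell(\eta_n)=r(\eta_n)\leq2$ and $\lim\|\ell(\eta_n)-1\|_1=0$, such that
\[
\lim\|x_n\eta_n-\eta_nx_n\|=0\qquad\text{for all }(x_n)_\cU\in W^*(y).
\]
\end{thm}

\begin{proof}
Let $\pi$ be the homomorphism associated with $\cE=L^2(M_n)$. Let $\cC_0$ consist of the two bimodules $L^2\langle M_n,e_{M_{i,n}}\rangle$, and put $\cC_{j+1}=\cC_j\cup\{\cH_{2^{-j}}(\pi)\}$ for $j\geq0$. Vectors in members of $\cC_0$ are reduced by symmetrization, so Proposition \ref{prop doubling} shows that this is a tower.

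Apply Theorem \ref{thm descent} and symmetrize the resulting vectors. Here we regard a multiple of $L^2\langle M_n,e_{M_{i,n}}\rangle$ as a single bimodule $L^2(M_n)\otimes_{M_{i,n}}\cF$. We obtain positive vectors $\eta_n$ with the stated marginals and with $\lim D(\eta_n)=0$.

Since both marginals are at most $2$, the seminorm $\lim\|x_n\eta_n-\eta_nx_n\|$ is well defined and $\|\cdot\|_2$-continuous on the ultraproduct. It vanishes on all words in $y$ and $y^*$, and hence on $W^*(y)$.
\end{proof}

Under additional hypotheses, these vectors can be turned into partial isometries.

\begin{thm}\label{thm conjugacy}
Suppose that all $M_{i,n}$ are $\mathrm{II}_1$ factors and that all $B_n$ are Connes embeddable. Let $Q\subseteq\prod_\cU M_n$ be a $\mathrm{II}_1$ factor with property (T) that is not Connes embeddable. Then there are partial isometries $v_1,v_2\in\prod_\cU M_n$ such that the projections $p_i=v_iv_i^*$ commute with $Q$, add up to $1$, and
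\[
v_i^*Qv_i\subseteq\prod_\cU M_{i,n}\qquad(i=1,2).
\]
\end{thm}

\begin{proof}
Let $y$ be a Kazhdan tuple generating $Q$. We omit the index $n$ and write $a\approx b$ for $\lim\|a-b\|_2=0$. Let $\eta=\eta_1\oplus\eta_2$ be given by Theorem \ref{thm relative}.

Identify the left $M_i$-module $L^2(M)$ with a space of rows over $L^2(M_i)$, so that the right action of $M$ is given by a normal $*$-homomorphism $\rho_i\colon M\to M_i^\infty$. Then $\eta_i\in L^2(M)\otimes_{M_i}L^2(M)$ becomes a row $V_i$ over $M$ with
\[
V_i=V_i\rho_i(1),\qquad V_iV_i^*=\ell(\eta_i)\leq2,\qquad xV_i\approx V_i\rho_i(x)
\]
for all $x\in Q$. Put $f_i=V_i^*V_i\in M^\infty$, and let $E_i$ be the trace-preserving expectation onto $M_i^\infty$. Consider the vectors
\[
f_i-E_i(f_i)\in\rho_i(1)\big(L^2(M^\infty)\ominus L^2(M_i^\infty)\big)\rho_i(1)
\]
and
\[
V_1^*V_2\in\rho_1(1)L^2(M^\infty)\rho_2(1),
\]
where $M$ acts through $\rho_1$ and $\rho_2$. Their defects tend to zero. Their left marginals are at most $4$, because $\|V_i\|^2\leq2$ and $\Tr(f_i\rho_i(x))=\tau(r(\eta_i)x)$. By Fact \ref{fact words}, the bimodules containing them are induced from $B$. Since $Q$ is not Connes embeddable, Lemma \ref{lem law}(2) forces
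\[
f_i\approx E_i(f_i)\qquad\text{and}\qquad V_1^*V_2\approx0.
\]

Let $p_i$ be the element of the ultraproduct represented by $V_iV_i^*$. The $p_i$ are positive, commute with $Q$, and satisfy $p_1+p_2=1$ and $p_1p_2=0$. So they are projections.

Since $V_i^*V_i$ and $V_iV_i^*$ have the same spectral distribution away from $0$, we get $f_i^2\approx f_i$, and then $E_i(f_i)^2\approx E_i(f_i)$. Hence the projections $g_i=1_{(1/2,\infty)}(E_i(f_i))\in M_i^\infty$ satisfy $g_i\approx f_i$. In particular, $\lim\Tr(g_i)=\lim\|f_i\|_2^2=\tau(p_i)\leq1$. After a negligible change, we may assume that $\Tr(g_i)\leq1$ in every coordinate.

As $M_i$ is a $\mathrm{II}_1$ factor, there is a row $W_i$ over $M_i$ with $W_i^*W_i=g_i$. Let $v_i$ be represented by $V_iW_i^*$. Then $V_ig_iV_i^*\approx(V_iV_i^*)^2$, so $v_iv_i^*=p_i$. For $x\in Q$, we have
\[
W_iV_i^*xV_iW_i^*\approx W_if_i\rho_i(x)W_i^*\approx W_i\rho_i(x)W_i^*\in M_i.\qedhere
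\]
\end{proof}

Theorem \ref{thm relative} also gives the analogue for amalgams of \cite[Problem 11]{KE}, which asks about existential extensions of Haagerup factors.

\begin{cor}\label{cor existential}
Let $M=M_1*_BM_2$. Suppose that each $M_i$ contains a unitary $z_i$ with $E_B(z_i^j)=0$ for all $j\neq0$. Then $M$ has no existential embedding into a $\mathrm{II}_1$ factor with property (T).
\end{cor}

\begin{proof}
Suppose that $M\subseteq Q\subseteq M^\cU$, where $Q$ has property (T). The limit of the vector functionals given by Theorem \ref{thm relative} is an $M$-central state on $\langle M,e_{M_1}\rangle\oplus\langle M,e_{M_2}\rangle$. By symmetry, we may assume that its restriction $\varphi$ to the first summand is nonzero.

Let $q\in\langle M,e_{M_1}\rangle$ be the projection onto the closed span of the reduced words whose first letter lies in $M_2\ominus B$. The projections $z_1^jqz_1^{-j}$, $j\in\Z$, are pairwise orthogonal, so $\varphi(q)=0$. We also have $z_2(1-q)z_2^*\leq q$, so $\varphi(1-q)=0$. This is a contradiction.
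\end{proof}

For free products of diffuse Connes embeddable algebras, the corollary can also be deduced from known results on $1$-bounded entropy \cite{HJK,KE2}.

\subsection{Transfinitely many amalgamations}

\begin{defn}\label{def constructible}
Let $\fF$ be a nonempty class of tracial von Neumann algebras, and put $\fF_0=\fF$. For a countable ordinal $\alpha>0$, write $\fF_{<\alpha}=\bigcup_{\alpha'<\alpha}\fF_{\alpha'}$, and let $\fF_\alpha$ consist of the algebras $P$ of one of the following kinds:
\begin{enumerate}
\item[(a)] $P$ embeds into a finite corner of $P_1^\infty$ for some $P_1\in\fF_{<\alpha}$;
\item[(b)] $P=P_1*_BP_2$, where $P_1,P_2\in\fF_{<\alpha}$ and $B$ is any common subalgebra;
\item[(c)] $P$ is amenable relative to a countable family of subalgebras belonging to $\fF_{<\alpha}$.
\end{enumerate}
An algebra is \textbf{constructible from $\fF$} if it lies in some $\fF_\alpha$. It is \textbf{constructible} if it is constructible from the Connes embeddable algebras.
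\end{defn}

\begin{remark}\label{rem operations}
Operation (c) includes increasing unions of sequences, crossed products by countable amenable groups, and tensoring with $\cR$. An HNN extension of $P$ is the crossed product by $\Z$ of an amalgam of copies of $P$ along an infinite line, so HNN extensions are obtained from (b) and (c).
\end{remark}

\begin{thm}\label{thm main}
Let $\fF$ be a stable class, and let each $M_n$ be constructible from $\fF$. If $y$ is a Kazhdan tuple in $\prod_\cU M_n$, then $W^*(y)$ embeds into an ultraproduct of members of $\fF$. In particular, a $\mathrm{II}_1$ factor with property (T) that embeds into an ultraproduct of constructible algebras is Connes embeddable.
\end{thm}

\begin{proof}
Fix $n$ and write $M=M_n$. Choose a countable ordinal $\alpha_0\geq1$ with $M\in\fF_{\alpha_0}$. We build a tower for $M$. Its index set consists of a least element $0$, followed by the pairs $(\alpha,j)$ with $1\leq\alpha\leq\alpha_0$ and $j\in\{0,1,2,\dots\}\cup\{\infty\}$, in lexicographic order. This is a countable well-ordered set.

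Below, $\pi$ ranges over all normal $*$-homomorphisms $M\to P^\infty$. Each class consists of all earlier ones together with the following bimodules.
\begin{itemize}
\item At $0$: the bimodules $\cH(\pi)$ with $P\in\fF$.
\item At $(\alpha,j)$ with $j$ finite: the bimodules $\cH_{2^{-j}}(\pi)$, where $P=P_1*_BP_2$ and $P_1,P_2\in\fF_{<\alpha}$.
\item At $(\alpha,\infty)$: the bimodules $\cH(\pi)$ with $P\in\fF_\alpha$.
\end{itemize}

The bimodule $L^2(M)$ occurs at $(\alpha_0,\infty)$, so condition (1) of Definition \ref{def tower} holds. We check condition (2). Vectors in members of $\cC_0$ are reduced by symmetrization. For the bimodules added at $(\alpha,0)$, we use Proposition \ref{prop doubling}(2). For those added at $(\alpha,j)$ with $0<j<\infty$, we use Proposition \ref{prop doubling}(3).

It remains to consider $\xi\in\cH(\pi)$ with $P\in\fF_\alpha$. The reduction $(\hat\xi,0)$ stays in $\cH(\pi)$, so it suffices to see that $\cH(\pi)$ is weakly contained in the classes preceding $(\alpha,\infty)$. We go through the cases of Definition \ref{def constructible}. In case (a), $P^\infty$ embeds into a corner of $P_1^\infty$, with the trace multiplied by a constant, so $\cH(\pi)$ is a sub-bimodule of an earlier bimodule. Case (b) is Proposition \ref{prop doubling}(1). In case (c), let $(P_i)$ be the given subalgebras and let $\cE$ be the bimodule associated with $\pi$. Then $\cH(\pi)=\cE\otimes_PL^2(P)\otimes_P\overline\cE$ is weakly contained in the family of bimodules
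\[
\cE\otimes_PL^2\langle P,e_{P_i}\rangle\otimes_P\overline\cE=\cE\otimes_{P_i}\overline\cE,
\]
all of which occur earlier.

We thus have a tower for each $M_n$ whose bottom class consists of bimodules induced from members of $\fF$. The result follows from Theorem \ref{thm descent} and Lemma \ref{lem law}(1). The final assertion follows from Fact \ref{fact T}(1).
\end{proof}

\section{Is every $\mathrm{II}_1$ factor approximable by amalgams?}\label{sec CEP}

We now return to the question from the introduction. Recall that, by \cite{ALT}, some constructible algebras are not Connes embeddable.

\begin{thm}\label{thm inequality}
There is a separable $\mathrm{II}_1$ factor $Q$ that embeds into no ultraproduct of constructible algebras. Moreover, there are a tuple $y$ of unitaries in $Q$ and a self-adjoint $*$-polynomial $f$ such that $\tau(f(y))<0$, while $\tau(f(u))\geq0$ for every tuple $u$ of unitaries in every constructible algebra.
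\end{thm}

\begin{proof}
By \cite{JNVWY} or \cite{ALT}, there is a separable tracial von Neumann algebra that is not Connes embeddable. By Fact \ref{fact CDI}, it is contained in a $\mathrm{II}_1$ factor $Q$ with property (T). Theorem \ref{thm main} gives the first assertion.

Let $y$ be a $d$-tuple of unitaries generating $Q$. Let $X$ be the pointwise closure of the set of laws of $d$-tuples of unitaries in constructible algebras. Every element of $X$ is realized in an ultraproduct of constructible algebras, so the law of $y$ is not in $X$. The set $X$ is convex, since a direct sum $P_1\oplus P_2$ with rational weights embeds into a matrix algebra over $P_1*P_2$. The Hahn--Banach theorem now provides $f$.
\end{proof}

The theorem has two consequences for groups. Let $\mathcal G$ be the smallest class of countable groups that contains the hyperlinear groups and is closed under subgroups, amalgamated free products, HNN extensions, increasing unions, and extensions with amenable quotient.

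\begin{cor}
\
\begin{enumerate}
\item If $G\in\mathcal G$, then $L(G)$ is not locally universal. In particular, $L(G)$ is not an existentially closed $\mathrm{II}_1$ factor.
\item A Kazhdan group that embeds into the unitary group of an ultraproduct of constructible algebras is hyperlinear. Consequently, some finitely generated group has no such embedding.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The groups $G$ for which $L(G)$ is constructible form a class with all the closure properties defining $\mathcal G$. This follows from Remark \ref{rem operations} and the fact that $L(G)$ is amenable relative to $L(H)$ when $H$ is normal with amenable quotient. Hence Theorem \ref{thm inequality} applies. Existentially closed $\mathrm{II}_1$ factors are locally universal \cite{FGHS}.

(2) The first assertion follows from Fact \ref{fact T}(2) and Theorem \ref{thm main}. For the second, recall that every countable group embeds into a quotient of any given non-elementary hyperbolic group \cite{Olshanskii}. Applying this to a hyperbolic Kazhdan group and a non-hyperlinear group from \cite{ALT} produces a Kazhdan group that is not hyperlinear.
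\end{proof}

Our last result shows that, up to tensoring with $\cR$, amalgamation never creates local universality.

\begin{thm}\label{thm universal}
Let $M_1$ and $M_2$ be separable $\mathrm{II}_1$ factors. Suppose that some algebra constructible from $\{M_1,M_2\}$, for example an amalgamated free product $M_1*_BM_2$, is locally universal. Then $M_1\ot\cR$ or $M_2\ot\cR$ is locally universal.
\end{thm}

\begin{proof}
Let $M$ be such an algebra. By Fact \ref{fact CDI}, $M$ embeds into a $\mathrm{II}_1$ factor $Q$ with property (T), and $Q$ embeds into $M^\cU$ by assumption.

Let $\fF$ be the class of algebras that embed into $(M_1\ot\cR)\oplus(M_2\ot\cR)$ for some choice of weights, a summand of weight zero being omitted. As in Section \ref{sec prelim}, this class is stable, and it contains $M_1$ and $M_2$. By Theorem \ref{thm main}, $Q$ embeds into a weighted direct sum of $(M_1\ot\cR)^\cU$ and $(M_2\ot\cR)^\cU$. Being a factor, $Q$ embeds into one of the two summands. That summand then contains $M$, so the corresponding $M_i\ot\cR$ is locally universal.
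\end{proof}

Tensor products are absent from Definition \ref{def constructible}, and our method does not apply to them, since they come with no deformation.

\begin{question}
Does Theorem \ref{thm inequality} remain true if tensor products are added to the list of operations?
\end{question}

\appendix

\section{Proof of Proposition \ref{prop resolvent}}\label{appendix}

By a row we mean a bounded operator $x=(x^1,x^2,\dots)$ with entries in $M$, and we write $\|x\|_2^2=\tau(xx^*)$. The proposition follows from the next lemma, which expresses the stability of the Gram--Schmidt process.

\begin{lem}\label{lem rows}
Let $x_1,\dots,x_N$ and $x_1',\dots,x_N'$ be rows of norm at most $1$. Put
\[
R_i=\Big(1+\sum_{j<i}x_jx_j^*\Big)^{-1},\qquad R'_i=\Big(1+\sum_{j<i}x'_jx_j'^*\Big)^{-1}.
\]
Then $\sum_i\|R_ix_i-R_i'x_i'\|_2^2\leq8\sum_i\|x_i-x_i'\|_2^2$.
\end{lem}

\begin{proof}
Form the block rows
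\[
X=(x_1,\dots,x_N),\qquad X_i=(x_1,\dots,x_{i-1},0,\dots,0),
\]
and define $X'$ and $X_i'$ in the same way. Put $E=X'-X$ and $E_i=X_i'-X_i$. Let $\iota_i$ be the inclusion of the $i$th block, so that $X\iota_i=x_i$. Set
\[
v_i:=R_ix_i,\qquad z_i:=X_i^*v_i-\iota_i,\qquad w_i:=\begin{pmatrix}v_i\\z_i\end{pmatrix}.
\]

Since $XX_i^*=X_iX_i^*$, we have
\[
v_i+Xz_i=(1+X_iX_i^*)v_i-x_i=0.
\]
If $j<i$, then $z_j$ is supported on the first $i-1$ blocks. Hence $\iota_i^*z_j=0$ and $X_iz_j=Xz_j$, so that
\[
w_i^*w_j=v_i^*(v_j+Xz_j)=0.
\]
Moreover,
\[
w_i^*w_i=v_i^*(1+X_iX_i^*)v_i+1=x_i^*R_ix_i+1\leq2.
\]
The $w_i$ therefore have orthogonal ranges and norm at most $\sqrt2$, so $\sum_iw_iw_i^*\leq2$. Passing to the diagonal corners, we obtain
\begin{equation}\label{eq bessel}
\sum_iv_iv_i^*\leq2\qquad\text{and}\qquad\sum_iz_iz_i^*\leq2.
\end{equation}

The resolvent identity gives $R_i-R_i'=R_i'(X_i'E_i^*+E_iX_i^*)R_i$. We also have $E_iX_i^*=EX_i^*$ and $x_i-x_i'=-E\iota_i$. Consequently,
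\[
R_ix_i-R_i'x_i'=R_i'X_i'E_i^*v_i+R_i'Ez_i.
\]
Both $R_i'X_i'$ and $R_i'$ are contractions, and $\|E_i^*v_i\|_2\leq\|E^*v_i\|_2$. Using \eqref{eq bessel}, we conclude that
\[
\sum_i\|R_ix_i-R_i'x_i'\|_2^2\leq2\sum_i\|E^*v_i\|_2^2+2\sum_i\|Ez_i\|_2^2\leq8\|E\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop resolvent}]
Suppose first that $I$ is finite. Embed each of the bimodules, as a left $M$-module, into the square-summable rows over $L^2(M)$. A vector $\xi$ with $\ell(\xi)\leq1$ then becomes a row $x$ with $xx^*=\ell(\xi)$.

Let $v$ be one of the unitaries $y_1,\dots,y_d$. Apply Lemma \ref{lem rows} to the rows corresponding to $\xi_i$ and to $v\xi_iv^*$. Since $\ell(v\xi_iv^*)=v\ell(\xi_i)v^*$, we have $R_i'=vR_iv^*$, and the lemma reads
\[
\sum_i\|\eta_i-v\eta_iv^*\|^2\leq8\sum_i\|\xi_i-v\xi_iv^*\|^2.
\]
Summing over $v$ proves the proposition for finite $I$.

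In general, exhaust $I$ by an increasing sequence of finite sets $F$. For each $i$, the contractions $(1+\sum_{j\in F,\,j<i}\ell(\xi_j))^{-1}$ converge to $(1+\sum_{j<i}\ell(\xi_j))^{-1}$ in $\|\cdot\|_1$, and hence strongly. The result now follows from the finite case and Fatou's lemma.
\end{proof}

\end{document}
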